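\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Eigenvalues and quaternion algebras]{Eigenvalues of a Zariski-dense subgroup of $\SL_2$ determine its quaternion algebra outside transcendence degree one}
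\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a quaternion algebra over a finitely generated field $K$ of transcendence degree at least two over $\Q$, and let $\Gamma \subset \SL_1(D)$ be a finitely generated Zariski-dense subgroup with trace field $K$. We prove that $0$ and $[D]$ are the only Brauer classes split by all quadratic fields $K[\gamma]$ with $\gamma \in \Gamma$. It follows that weakly commensurable Zariski-dense subgroups of $\SL_2$, and in particular length-commensurable Riemann surfaces, have isomorphic quaternion algebras whenever the transcendence degree of their trace field is different from one. For these fields this answers a question of Chernousov, Rapinchuk and Rapinchuk.
\end{abstract}

\maketitle

\section{Introduction}

Prasad and Rapinchuk showed that Zariski-dense subgroups of semi-simple groups contain many generic elements \cite{PR1}, \cite{PR3}. In \cite{PR2} they used these elements to recover invariants of such a subgroup from its eigenvalues. The trace field can always be recovered. The next invariant is the form of the ambient group over the trace field, which for $\SL_2$ is a quaternion algebra. The purpose of this paper is to construct elements that are generic in a stronger sense and detect this algebra. We first fix the terminology.

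\smallskip

Let $F$ be a field of characteristic zero, and let $\Gamma \subset \SL_2(F)$ be a finitely generated Zariski-dense subgroup. Its \emph{trace field} $K_\Gamma$ is generated over $\Q$ by the elements $\tr \Ad \gamma = (\tr \gamma)^2 - 1$, $\gamma \in \Gamma$. The subgroup $\Gamma^{(2)}$ generated by squares has finite index and the same trace field, and its $K_\Gamma$-span $D_\Gamma$ is a quaternion algebra over $K_\Gamma$, possibly split (cf.\,\cite[\S 3.3]{MR}). Two such groups $\Gamma_1$ and $\Gamma_2$ are \emph{weakly commensurable} if every semi-simple element of infinite order in either of them has a positive power with the same eigenvalues as some element of the other. In that case $K_{\Gamma_1} = K_{\Gamma_2}$ by \cite[Theorem 2]{PR2}. The main example is geometric. Write $L(M)$ for the set of lengths of closed geodesics on a hyperbolic Riemann surface $M$. If $M_1 = \mathbb{H}/\Gamma_1$ and $M_2 = \mathbb{H}/\Gamma_2$ have finite area and are \emph{length-commensurable}, i.e.\ $\Q \cdot L(M_1) = \Q \cdot L(M_2)$, then $\Gamma_1, \Gamma_2 \subset \SL_2(\R)$ are weakly commensurable.

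Motivated by this example, Chernousov, Rapinchuk and Rapinchuk asked the following question \cite[\S 2]{CRR1}, which they describe as the origin of their work on the genus of division algebras.

\smallskip

\noindent $(*)$ {\it Let $D_1, D_2$ be quaternion algebras over $K$, and let $\Gamma_i \subset \SL_1(D_i)$ be Zariski-dense subgroups with trace field $K$. Suppose that the elements of $\Gamma_1$ and of $\Gamma_2$ generate the same quadratic \'etale $K$-algebras. Are $D_1$ and $D_2$ isomorphic?}

\smallskip

Over number fields the question is a local one. This is the setting of Reid's theorem that iso-length-spectral arithmetic surfaces are commensurable \cite{Re}. Over an arbitrary finitely generated field, the groups weakly commensurable to a given one are known to produce only finitely many quaternion algebras \cite{CRR2}. Uniqueness is posed as an open problem in \cite[Problem 10.5]{ABGV}, \cite[Question 8.8]{RR2} and \cite{Ti} even when $\Gamma_i$ is all of $\SL_1(D_i)$. That special case is settled in \cite{GS} and \cite{RR1} for purely transcendental extensions of number fields. Related theorems on the specialization of Brauer classes can be found in \cite{FSS} and \cite{KLS}. They allow all points of a variety, whereas $(*)$ allows only the points of a subgroup, which may well be free.

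\medskip

Here is our main result.

\smallskip

\noindent {\bf Theorem 1.} {\it Let $D$ be a quaternion algebra over a finitely generated field $K$ of characteristic zero with $\trdeg_\Q K \geqslant 2$, and let $\Gamma \subset \SL_1(D)$ be a finitely generated Zariski-dense subgroup with trace field $K$. Let $\Sigma \subset \Br(K)$ be a finite set containing neither $0$ nor $[D]$. Then there is an element $\gamma \in \Gamma$ of infinite order such that $K[\gamma]$ is a quadratic field that splits no element of $\Sigma$. Moreover, the set of such $\gamma$ contains a coset of a Zariski-dense normal subgroup of $\Gamma$.}

\smallskip

Any Zariski-dense subgroup with trace field $K$ contains a finitely generated one with the same properties. Hence $(*)$ has a positive answer over these fields. For eigenvalues we obtain the following.

\smallskip

\noindent {\bf Theorem 2.} {\it Let $\Gamma_1, \Gamma_2 \subset \SL_2(F)$ be weakly commensurable finitely generated Zariski-dense subgroups, and let $K$ be their common trace field.

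{\rm (1)} If $\trdeg_\Q K \neq 1$, then $D_{\Gamma_1} \simeq D_{\Gamma_2}$ over $K$.

{\rm (2)} If $K$ is the function field of a curve over a number field $k$, then the specializations of $D_{\Gamma_1}$ and $D_{\Gamma_2}$ at all but finitely many closed points of the curve are isomorphic. If $K = k(x)$, then $D_{\Gamma_1} \simeq D_{\Gamma_2}$ over $K$.}

\smallskip

\noindent {\bf Corollary.} {\it Length-commensurable hyperbolic Riemann surfaces of finite area have isomorphic quaternion algebras, provided that their trace field does not have transcendence degree one.}

\smallskip

The excluded surfaces lie on a countable union of curves in Teichm\"uller space. We do not settle $(*)$ in transcendence degree one; see Remark 7.2.

\smallskip

In \cite{PR1} and \cite{PR3}, generic elements are produced by conditions in finitely many locally compact completions of $K$. This cannot suffice for Theorem 1, because a nonzero Brauer class may vanish in every such completion. We impose conditions along a \emph{curve} $W$ in an arithmetic model of $K$ instead. In \S\ref{S:Appr} we show that $\Gamma$, however thin, satisfies a form of strong approximation along the divisors on which one of its elements has finite order. In \S\ref{S:Crit} we show that a quadratic extension suitably ramified along $W$ splits only classes that vanish in $H^2(W , \mu_2)$. It remains to find, inside the divisors of \S\ref{S:Appr}, a curve on which $[D]$ vanishes and the elements of $\Sigma$ do not. This requires the irreducibility properties of trace functions established in \S\ref{S:Trace}, and the applications of the theorems of Hilbert and Chebotarev given in \S\ref{S:Nodal}. The two theorems are proved in \S\ref{S:Proof1} and \S\ref{S:Proof2}.

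\smallskip

\noindent {\bf Notation.} For a $\Z[1/2]$-scheme $Y$ we write $H^i(Y) = H^i_{\text{\rm \'et}}(Y , \mu_2)$, and we identify $\mu_2$ with $\Z/2\Z$. If $Y$ is regular and integral with $\Pic Y = 0$, then $H^2(Y)$ is the $2$-torsion of $H^2_{\text{\rm \'et}}(Y , \mathbb{G}_m)$, and we regard it as a subgroup of the Brauer group of the function field. A \emph{Hilbert subset} of $k^m$, for a number field $k$, is the set of $k$-points of a dense open subset of $\A^m_k$ over which a given connected finite \'etale cover has connected fiber. It is dense in any finite product of the spaces $k_v^m$ (see \cite{Ek}).

\section{Approximation along divisors}\label{S:Appr}

In this section, $K$ is any finitely generated field of characteristic zero, and $\Gamma \subset \SL_1(D)$ is a finitely generated Zariski-dense subgroup with trace field $K$. Let $D^\circ \subset D$ be the subspace of elements of trace zero, and let $\Lambda \subset \End_K(D^\circ)$ be the $\Z$-span of $\Ad \Gamma$. The first lemma is a standard device from the theory of polynomial identities, going back to Razmyslov (cf.\,\cite{Row}).

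\begin{lemma}\label{L:Cap}
There are a subring $R_0 \subset K$ with field of fractions $K$, generated by finitely many elements $3 \tr \Ad \gamma$, and an $R_0$-submodule $\mathfrak{a}$ of $\End_K(D^\circ)$ that is contained in $\Lambda$ and spans $\End_K(D^\circ)$ over $K$.
\end{lemma}
\begin{proof}
By Burnside's theorem, $K\Lambda = \End_K(D^\circ) \simeq M_3(K)$. The Capelli polynomial
$$
c(x ; y) = \sum_{\sigma \in S_9} \mathrm{sgn}(\sigma)\, x_{\sigma(1)} y_1 x_{\sigma(2)} \cdots y_8 x_{\sigma(9)}
$$
is multilinear and is not an identity of $M_3(K)$. So its values on $\Lambda$ generate a nonzero two-sided ideal $\mathfrak{a}$ of $\Lambda$, and $K\mathfrak{a} = \End_K(D^\circ)$. Since $c$ is alternating in nine variables on a space of dimension nine, and left multiplication by $z$ on $M_3(K)$ has trace $3 \tr z$, we have
$$
3 (\tr z)\, c(x ; y) = \sum_{i = 1}^9 c(x_1, \ldots , zx_i, \ldots , x_9 ; y).
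$$
Thus $\mathfrak{a}$ is stable under multiplication by every $3\tr \Ad \gamma$. Finitely many of these elements generate the field $K$.
\end{proof}

By a \emph{model} we mean a ring $R = R_0[1/r]$, with $0 \neq r \in R_0$, that has the following two properties:

\smallskip

(M1) $R$ is regular, $1/2 \in R$ and $\Pic R = 0$;

(M2) $\Gamma$ lies in an Azumaya $R$-algebra $\cA$ with $\cA \otimes_R K = D$ whose trace zero part $\fg$ satisfies $R\mathfrak{a} = \End_R(\fg)$.

\smallskip

\noindent Models exist, since the divisor class group of a normal finitely generated $\Z$-algebra is finitely generated \cite{Ka}. Inverting a nonzero element of a model gives a model. By (M2),
\begin{equation}\label{E:Lambda}
\text{for any } \phi \in \End_R(\fg) \text{ we have } r^e \phi \in \Lambda \text{ for all large } e.
\end{equation}
In particular, $\Gamma$ acts absolutely irreducibly on $\fg/\fm\fg$ for every maximal ideal $\fm \subset R$.

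Write $\gamma \in \Gamma$ as $s(\gamma) + \gamma^\circ$ with $s(\gamma) \in R$ and $\gamma^\circ \in \fg$. We call $\gamma$ \emph{nowhere scalar} if $\gamma^\circ \notin \fm\fg$ for all $\fm$. For $0 \neq f \in R$, let $\Gamma(f)$ be the normal subgroup of those $\gamma$ for which $\gamma^\circ \in f\fg$. Such elements satisfy $s(\gamma)^2 \equiv 1 \pmod{f^2}$, and it follows that
$$
\ell_f \colon \Gamma(f) \to \fg/f\fg, \qquad \gamma \mapsto s(\gamma)\gamma^\circ/f,
$$
is a homomorphism. It commutes with conjugation by $\Gamma$, so its image is a $\Lambda$-module. Finally, $(\gamma^N)^\circ = U_N(\tr \gamma)\gamma^\circ$, where $U_N$ is the monic integral polynomial defined by
$$
U_N(x + x^{-1}) = (x^N - x^{-N})/(x - x^{-1}).
$$

The next argument uses commutators in a congruence filtration, as in the work of Weisfeiler \cite{We} and Pink \cite{Pi}. Here, however, the quotients $R/f^jR$ may be infinite.

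\begin{prop}\label{P:Appr}
Let $a_1, a_2 \in \Gamma$ be nowhere scalar elements with transcendental traces, let $N_1, N_2 \geqslant 1$, and set $f = U_{N_1}(\tr a_1) U_{N_2}(\tr a_2)$. Then for any $j \geqslant 1$ and $\xi \in \fg$ there exist $\gamma \in \Gamma(f^j)$ and $u \in R^\times$ such that $\ell_{f^j}(\gamma) = u\xi$ in $\fg/f^j\fg$.
\end{prop}
\begin{proof}
Fix a maximal ideal $\fm$ containing $f$. Call a nonzero $h \in R$ \emph{attained} if there is $\gamma \in \Gamma(h)$ with $\gamma^\circ/h \notin \fm\fg$. We claim that if $h_1$ and $h_2$ are attained and $h_1h_2 \in \fm$, then $h_1h_2$ is attained.

Let $\gamma_i = s_i + h_i\xi_i$ be the corresponding elements. The centralizer of $\xi_1$ in the Lie algebra $\fg/\fm\fg$ is a proper subspace. By irreducibility, we may replace $\gamma_2$ with a conjugate and assume that $[\xi_1 , \xi_2] \notin \fm\fg$. Now
$$
\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1} = 1 + h_1h_2\eta, \quad \text{where} \quad \eta = [\xi_1 , \xi_2]\gamma_1^{-1}\gamma_2^{-1} \notin \fm\cA.
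$$
This element has reduced norm one, so $\tr \eta \in h_1h_2R \subset \fm$. Hence the trace zero part of $\eta$ is not in $\fm\fg$, which proves the claim.

The element $a_i^{N_i}$ shows that $U_{N_i}(\tr a_i)$ is attained. So $f$ is attained, and by induction so is $f^j$. This holds for every $\fm$ containing $f$. By Nakayama's lemma, the image of $\ell_{f^j}$ therefore generates $\fg/f^j\fg$ as an $\End_R(\fg)$-module. Write the class of $\xi$ as a finite sum $\sum \phi_i \ell_{f^j}(\gamma_i)$. By (\ref{E:Lambda}), the class of $r^e\xi$ lies in the image of $\ell_{f^j}$ for large $e$.
\end{proof}

\section{A criterion for non-splitting}\label{S:Crit}

In this section, $S$ is a regular finitely generated $\Z[1/2]$-algebra with field of fractions $K$ and $\Pic S = 0$. We set $Y = \Spec S$, and let $W \subset Y$ be a nonempty closed subscheme with ideal $I$. The following obstruction is akin to the selectivity of quadratic orders in quaternion algebras over number fields \cite{CF}.

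\begin{lemma}\label{L:Crit}
Let $w \in I$ be such that $w \notin \fm_x^2$ for all closed points $x \in W$. Then $w$ is not a square in $K$, and every $\beta \in H^2(Y)$ that is split by $K(\sqrt{w})$ restricts to zero in $H^2(W)$.
\end{lemma}
\begin{proof}
The first assertion is clear since $S$ is normal. The integral double cover $\pi \colon \widetilde{Y} \to Y$ defined by $y^2 = w$ is regular at all points above $W$. Replace $Y$ with an open neighborhood of $W$ over which $\widetilde{Y}$ is regular. We still have $\Pic Y = 0$. Let $\mathcal{T}$ be the group scheme of elements $u + vy$ with $u^2 - wv^2 = 1$. It contains $\mu_2$. Since $2$ is invertible, the norm gives an exact sequence of \'etale sheaves
$$
1 \to \mathcal{T} \to \pi_*\mathbb{G}_m \to \mathbb{G}_m \to 1.
$$
As $\Pic Y = 0$, the group $H^2(Y , \mathcal{T})$ embeds in $H^2(\widetilde{Y} , \mathbb{G}_m)$, and by regularity the latter embeds in $\Br(K(\sqrt{w}))$. So $\beta$ maps to zero in $H^2(Y , \mathcal{T})$, and hence in $H^2(W , \mathcal{T}_W)$. Over $W$ we have $w = 0$, and then $u + vy \mapsto u$ is a retraction of $\mathcal{T}_W$ onto $\mu_2$. Thus $\beta|_W = 0$.
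\end{proof}

\begin{prop}\label{P:Crit}
Assume that $\dim Y \geqslant 3$, and that $W$ is reduced of pure dimension one with tangent spaces of dimension at most two. Let $\cA_S$ be a quaternion Azumaya $S$-algebra with trace zero part $\fg_S$, and suppose that its class in $H^2(Y)$ restricts to zero on $W$. Then there is $\xi \in \fg_S$ with the following property: for every $\xi' \in \xi + I^2\fg_S$, the algebra $K[\xi']$ is a quadratic field, and every $\beta \in H^2(Y)$ split by it restricts to zero on $W$.
\end{prop}
\begin{proof}
We first construct $w$ as in Lemma \ref{L:Crit}. Over the regular locus of $W$, the module $I/I^2$ is a vector bundle of rank at least two, and its fiber at $x$ embeds in $\fm_x/\fm_x^2$. Let $Z_0$ be a finite set of closed points containing the singular points of $W$ and a regular point of each component. By the assumption on tangent spaces and the Chinese Remainder Theorem, there is $w_1 \in I$ with $w_1 \notin \fm_x^2$ for all $x \in Z_0$. As a section of the bundle, $w_1$ has a finite zero set $Z_1$, disjoint from $Z_0$. Choose $w_2 \in I$ that is nonzero as a section at the points of $Z_1$, and linearly independent of $w_1$ at the regular points in $Z_0$. The set $Z_2$ of regular points where the two sections are dependent is finite. Take $c \in S$ equal to $1$ on $Z_1$ and to $0$ on the rest of $Z_0 \cup Z_2$. Then $w = w_1 + cw_2$ is as required.

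Let $W_2 = \Spec S/I^2$, so that $H^2(W_2) = H^2(W)$. By assumption, the $\mathrm{PGL}_2$-torsor over $W_2$ defined by $\cA_S$ lifts to $\SL_2$. A projective module with trivial determinant over a noetherian ring of dimension one is free. Hence $\cA_S/I^2\cA_S \simeq M_2(S/I^2)$. Let $\xi \in \fg_S$ lift the matrix $\left(\begin{smallmatrix} 0 & 1 \\ w & 0 \end{smallmatrix}\right)$. For $\xi' \in \xi + I^2\fg_S$, the scalar $\xi'^2$ is congruent to $w$ modulo $I^2$, so Lemma \ref{L:Crit} applies to it.
\end{proof}

\section{Irreducibility properties of trace functions}\label{S:Trace}

We return to the notation of \S\ref{S:Appr}. Let $k \subset \Qb$ be the algebraic closure of $\Q$ in $K$. For a model $R$, set $X = \Spec R$ and $X_k = \Spec(R \otimes \Q)$. The latter is a smooth geometrically integral $k$-variety.

Let $a, b$ be elements of $\SL_2$ over a field, and suppose that $a$ has eigenvalues $\lambda^{\pm 1} \neq \pm 1$. Let $u_+, u_-$ be the diagonal entries of $b$ in an eigenbasis of $a$. A direct computation gives
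\begin{equation}\label{E:tau}
\tau_n := \tr (ba^n) = u_+\lambda^n + u_-\lambda^{-n}, \qquad \rho(a , b) := u_+u_- = 1 - \frac{\tr(aba^{-1}b^{-1}) - 2}{(\tr a)^2 - 4}.
\end{equation}

\begin{lemma}\label{L:Pair}
Suppose that $a, b_0 \in \Gamma$ have traces transcendental over a subfield $Q \subset K$. Then there is $b \in \Gamma$, conjugate to $b_0$ or to $b_0^2$, such that $\rho(a , b)$ is transcendental over $Q$.
\end{lemma}
\begin{proof}
The product of the off-diagonal entries of $b$ is $\rho(a , b) - 1$. By Zariski-density, it is nonzero for some conjugate $b$ of $b_0$. Since $\rho(a , b^2) - 1 = (\tr b)^2(\rho(a , b) - 1)$, either $b$ or $b^2$ will do.
\end{proof}

For a nonconstant function $\tau$ on a smooth connected projective curve over $\Qb$ and for $c \in \Qb$, set
$$
\delta(\tau , c) = \deg \tau - \#\tau^{-1}(c).
$$
If $\sigma$ is a finite morphism of curves, then clearly
\begin{equation}\label{E:defect}
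\delta(P \circ \sigma , c) \geqslant \deg \sigma \cdot \delta(P , c).
\end{equation}
The next lemma is proved by differentiation, in the manner of the Mason--Stothers inequality.

\begin{lemma}\label{L:Defect}
Let $E$ be the function field of a curve over $\Qb$, and let $a, b \in \SL_2(\overline{E})$ generate a group with traces in $E$. Assume that $\tr a$ and $\rho = \rho(a , b)$ are nonconstant. Then $\deg \tau_n \to \infty$ as $n \to \infty$, and for large $n$ the numbers $\delta(\tau_n , c)$ are bounded independently of $n$ and of $c \in \Qb$.
\end{lemma}
\begin{proof}
By (\ref{E:defect}) we may assume that $\lambda, u_\pm \in E$. The first assertion is seen at a pole of $\lambda$. Let $\Xi$ be the set of zeros and poles of $\lambda$, $u_+$ and $u_-$. The forms $\omega_\pm = du_\pm/u_\pm \pm n\, d\lambda/\lambda$ have at most simple poles, all lying in $\Xi$. For $\tau = \tau_n$ we have $d\tau - \tau\omega_\mp = \pm u_\pm\lambda^{\pm n}(\omega_+ - \omega_-)$. Multiplying these two identities, we obtain
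$$
\Phi := \rho(\omega_+ - \omega_-)^2 + c^2\omega_+\omega_- = (c^2 - \tau^2)\omega_+\omega_- + \tau\, d\tau\,(\omega_+ + \omega_-) - (d\tau)^2.
$$
As $n \to \infty$, the value of $\rho(\omega_+ - \omega_-)^2/(\omega_+\omega_-)$ at a fixed general point tends in $\mathbb{C}$ to the value of $-4\rho$. Comparing two points, we see that this function is nonconstant for large $n$. Hence $\Phi \neq 0$ for all large $n$ and all $c$.

The first expression shows that the polar divisor of the quadratic differential $\Phi$ is bounded independently of $n$ and $c$. So the number of its zeros, counted with multiplicity, is bounded as well. The second expression shows that at a zero of $\tau - c$ of order $e$, the order of $\Phi$ is at least $e - 1$ outside $\Xi$, and at least $e - 2$ on $\Xi$. Thus $\delta(\tau , c) = \sum (e - 1)$ is bounded.
\end{proof}

\begin{prop}\label{P:Prim}
If $\trdeg_\Q K \geqslant 2$, there is $a_1 \in \Gamma$ such that $t_1 = \tr a_1$ is transcendental and $k(t_1)$ is algebraically closed in $K$.
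\end{prop}
\begin{proof}
Fix a model, and let $\overline{X} = X_k \times_k \Qb$. By Lemma \ref{L:Pair}, there are $a, b \in \Gamma$ with algebraically independent traces and with $\rho(a , b)$ nonconstant. The map $(\tr a , \tr b) \colon \overline{X} \to \A^2$ is dominant. So there are a root of unity $\zeta$ of order $N > 2$ and an irreducible component $Z$ of the set $\{\tr a = \zeta + \zeta^{-1}\}$ on which $\tr b$ is nonconstant. On $Z$ we have $a^N = 1$, and hence $\tau_n|_Z = \tr b|_Z$ for all multiples $n$ of $N$. We consider only such $n$.

Let $C_n$ be the spectrum of the integral closure of $\Qb[\tau_n]$ in $\Qb(\overline{X})$. Since $\overline{X}$ is normal, $\tau_n$ factors as a morphism $\overline{X} \to C_n$ followed by a finite morphism $P_n \colon C_n \to \A^1$. The variety $Z$ dominates $C_n$. Therefore $\deg P_n \leqslant d$, where $d$ is the degree over $\Qb(\tr b)$ of its algebraic closure in $\Qb(Z)$.

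Fix an irreducible curve in $\overline{X}$ on which $\tr a$ and $\rho(a , b)$ are nonconstant. If $\deg P_n > 1$, then $P_n$ ramifies over some $c \in \A^1$. By (\ref{E:defect}), we then have $\delta(\tau_n , c) \geqslant (\deg \tau_n)/d$ on our curve. For large $n$ this contradicts Lemma \ref{L:Defect}. So $\deg P_n = 1$ for large $n$, and we can take $a_1 = ba^n$.
\end{proof}

We will need the following cyclotomic version of Hilbert's Irreducibility Theorem.

\smallskip

\noindent {\bf Theorem} (Dvornicich--Zannier \cite[Corollary 1]{DZ}). {\it Let $\Omega$ be obtained from a number field by adjoining all roots of unity. Let $\varphi \in \Omega[y , T]$ have positive degree in $T$, and suppose that $\varphi(y^e , T)$ is irreducible over $\Omega$ for all $e \geqslant 1$. Then $\varphi(\eta , T)$ is irreducible over $\Omega$ for all but finitely many roots of unity $\eta$.}

\smallskip

For an odd prime $p$, let $\zeta_p$ be a primitive $p$-th root of unity, and let $\Psi_p$ be the minimal polynomial of $\zeta_p + \zeta_p^{-1}$ over $\Q$. It divides $U_N$ whenever $p \mid N$.

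\begin{prop}\label{P:Tors}
Let $C \subset X_k$ be a smooth closed geometrically connected curve, and let $a, b \in \Gamma$ be such that $\tr a$ and $\rho(a , b)$ are nonconstant on $C$. Then for any sufficiently large $n$, the function $\tau = \tau_n$ has the following property. Given a finite extension $k'/k$, for all sufficiently large primes $p \equiv 3 \pmod 4$ the subscheme $\{\Psi_p(\tau) = 0\}$ of $C' = C \times_k k'$ is the spectrum of a field $L$, and the map $H^1(C') \to H^1(L)$ is injective.
\end{prop}
\begin{proof}
The curve $C \times_k \Qb$ has finitely many connected \'etale covers of degree at most two. Let $E$ be the function field of any of them. By Lemma \ref{L:Defect}, for large $n$ we have
\begin{equation}\label{E:quarter}
\delta(\tau , c) < \tfrac{1}{4}\deg \tau \quad \text{for all } c \in \Qb
\end{equation}
in each of the fields $E$. In particular, every $\tau - c$ has a simple zero. Let $x$ satisfy $x + x^{-1} = \tau$.

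\smallskip

\noindent {\bf Claim.} {\it Let $d \geqslant 1$ and $y^d = x$. Then $E$ and $\Qb(y)$ are linearly disjoint over $\Qb(\tau)$, and $E(y)$ contains no quadratic extension of $\Qb(y)$.}

\smallskip

Since $\tau^2 - 4$ has a simple zero, $x \notin E$. By Kummer theory, the first assertion will follow if $x$ is not an $l$-th power in $E(x)$ for any prime $l$. Suppose that $x = z^l$, and let $\bar{z}$ be the conjugate of $z$ over $E$. Then $\varepsilon = z\bar{z}$ is a root of unity, and $\sigma = z + \bar{z}$ lies in $E$. We have $\tau = z^l + \bar{z}^l = P(\sigma)$ for a polynomial $P$ of degree $l$, and
$$
P(\sigma)^2 - 4 = (z^l - \bar{z}^l)^2 = (\sigma^2 - 4\varepsilon)H(\sigma)^2
$$
for a polynomial $H$ of degree $l - 1$. Hence $\delta(P , 2) + \delta(P , -2) \geqslant l - 1 \geqslant l/2$. By (\ref{E:defect}), we get $\delta(\tau , 2) + \delta(\tau , -2) \geqslant \frac{1}{2}\deg \tau$, which contradicts (\ref{E:quarter}).

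Next, for any $y_0 \in \Qb^\times$, a simple zero of $\tau - y_0^d - y_0^{-d}$ gives a place of $E(y)$ that is unramified over $y = y_0$. So a quadratic extension of $\Qb(y)$ inside $E(y)$ can ramify only at $0$ and $\infty$, and must be $\Qb(\sqrt{y})$. This is excluded by the first assertion applied to $2d$. The claim is proved.

\smallskip

Now let $k'$ be given. Choose representatives $\chi_1 = 0, \chi_2, \ldots , \chi_s$ of the finite group $H^1(C')/H^1(k')$. Let $C_1 = C'$, and for $j > 1$ let $C_j \to C'$ be the double cover defined by $\chi_j$. These curves are geometrically connected. Let $E_j$ be the function field of $C_j$ over $\Qb$, and let $L_j$ be the coordinate ring of $\{\Psi_p(\tau) = 0\} \subset C_j$. We will show that for large $p \equiv 3 \pmod 4$,
\begin{equation}\label{E:Lj}
L_j \text{ is a field that contains no quadratic extension of } k'.
\end{equation}

Let $\mathcal{N}$ be a finite Galois extension of $\Qb(x)$ containing all the fields $E_j(x)$. Let $d$ be maximal such that $\mathcal{N}$ contains $y = x^{1/d}$. Then $\mathcal{N}$ is linearly disjoint over $\Qb(y)$ from every $\Qb(y^{1/e})$. Choose a number field $k'' \supset k'$ over which the extension $\mathcal{N}/\Qb(y)$, its automorphisms and the embeddings of the $E_j$ are defined. Let $\Omega$ be obtained from $k''$ by adjoining all roots of unity. The theorem of Dvornicich and Zannier applies to the minimal polynomial of a primitive element. It shows that for all but finitely many roots of unity $\eta$, the specialization $y \mapsto \eta$ gives a Galois field extension of $\Omega$ with the same Galois group. By the claim and Galois theory, the fiber of $C_j \times_{k'} \Omega$ over $\tau = \eta^d + \eta^{-d}$ is then, again with finitely many exceptions, the spectrum of a field that contains no quadratic extension of $\Omega$.

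For large $p$ we can take $\eta^d = \zeta_p$, and $\Psi_p$ is irreducible over $k'$. Thus $L_j$ is an algebra over $k_p = k'(\zeta_p + \zeta_p^{-1})$, and $L_j \otimes_{k_p} \Omega$ is the field just described. So $L_j$ is a field with no quadratic subextension over $k_p$. Since $[k_p : k'] = (p - 1)/2$ is odd, (\ref{E:Lj}) follows.

Finally, suppose that $\chi_j + c$, with $c \in H^1(k')$, vanishes over $L = L_1$. Then $c$ vanishes over $L_j$, so $c = 0$ by (\ref{E:Lj}). Hence $\chi_j$ vanishes over $L_1$. Since $L_j$ is a field, this forces $j = 1$.
\end{proof}

\section{Detecting cohomology classes on curves}\label{S:Nodal}

In this section, $k$ is any number field. We recall a special case of a theorem of Harari \cite[Th\'eor\`eme 2.1.1]{Ha}: {\it if $U \subset \A^m_k$ is a dense open subset and $\beta \in \Br(U)$ does not come from $\Br(k)$, then for infinitely many places $v$ the class $\beta$ takes a nonzero value on $U(k_v)$.} This value is a locally constant function of the point.

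\begin{prop}\label{P:Hilb}
Let $Y$ be a smooth integral affine $k$-variety, and let $\pi \colon Y \to \A^m_k$ be a morphism whose generic fiber is a geometrically integral curve. Let $\cH \subset H^2(Y)$ be a finite subgroup that injects into $\Br(k(Y))$. Then the set of $c \in k^m$ for which $\cH \to H^2(\pi^{-1}(c))$ is injective is Zariski-dense.
\end{prop}
\begin{proof}
Let $U \subset \A^m_k$ be any sufficiently small dense open subset. Then the fibers over $U$ are smooth geometrically connected affine curves. By \cite[Th\'eor\`eme 1.9]{De}, the sheaves $R^i\pi_*\mu_2$ are locally constant on $U$ and commute with base change. They vanish for $i \geqslant 2$. With $M = R^1\pi_*\mu_2$, the Leray spectral sequence gives an exact sequence
$$
H^0(U , M) \longrightarrow H^2(U) \stackrel{\pi^*}{\longrightarrow} H^2(\pi^{-1}(U)) \longrightarrow H^1(U , M).
$$
It is compatible with the analogous sequence for the fiber over any $c \in U(k)$. The group $\cH$ embeds in the third term, and its preimage $\cH_0$ in $H^2(U) \subset \Br(U)$ is finite.

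Take a connected Galois \'etale cover of $U$ that makes $M$ constant and kills the image of $\cH$ in $H^1(U , M)$. Let $c$ lie in the corresponding Hilbert subset. Then $H^0(U , M) = H^0(k , M_c)$, and by the injectivity of inflation, the image of $\cH$ in $H^1(U , M)$ injects into $H^1(k , M_c)$. By Harari's theorem, applied at distinct places to the nonconstant elements of $\cH_0$, we can choose $c$ so that in addition $\cH_0 \to H^2(k)$, $\beta_0 \mapsto \beta_0(c)$, is injective.

Suppose that $\beta \in \cH$ vanishes on $\pi^{-1}(c)$. Then it vanishes in $H^1(U , M)$, so $\beta = \pi^*\beta_0$ with $\beta_0 \in \cH_0$. The value $\beta_0(c)$ comes from $H^0(k , M_c) = H^0(U , M)$. After modifying $\beta_0$ by the image of this element, we have $\beta_0(c) = 0$. Hence $\beta_0 = 0$ and $\beta = 0$.
\end{proof}

We now pass from a curve over $k$ to a scheme of absolute dimension one. The idea of testing a class on two horizontal curves and on the closed fibers is borrowed from Wiesend's approach to higher-dimensional class field theory \cite{Wi}, \cite{KS}.

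Let $\cO \subset k$ be obtained from the ring of integers by inverting a nonzero even integer, and let $\cO'$ be a connected finite Galois \'etale $\cO$-algebra. A prime on a scheme will denote base change to $\cO'$. Let $\cC$ be a smooth affine curve over $\cO$ with geometrically connected fibers. Let $B_0$ and $B_1$ be connected finite \'etale $\cO$-schemes equipped with $\cO$-morphisms to $\cC$ that have disjoint images, and set $B = B_0 \sqcup B_1$. These morphisms need not be embeddings.

Suppose that we are given finitely many maximal ideals $\fq \subset \cO$, and for each of them two points $x_{0,\fq} \in B_0$ and $x_{1,\fq} \in B_1$ of degree one over $\fq$. Let $Z \subset B$ be the set of all these points, and let $V$ be the disjoint union of the fibers $\cC_\fq$. Then $Z$ also embeds in $V$. Gluing $B$ and $V$ along $Z$, we obtain a reduced affine scheme $W$ of dimension one with a morphism to $\cC$. We call it a \emph{linked curve}.

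\begin{prop}\label{P:Cheb}
Let $\cH \subset H^2(\cC)$ be a finite subgroup. Assume that

{\rm (a)} $\cH$ maps to zero in $H^2(B)$ and in $H^2(\cC')$;

{\rm (b)} $B_0' \to \Spec \cO'$ has a section $e$;

{\rm (c)} $B_1'$ is connected, and $H^1(\cC') \to H^1(B_1')$ is injective;

{\rm (d)} $H^1(\cC')$ surjects onto $H^1$ of every geometric fiber of $\cC'$.

\noindent Then for any subgroup $\cH_1 \subset \cH$ there is a linked curve $W$ such that the kernel of $\cH \to H^2(W)$ is exactly $\cH_1$.
\end{prop}
\begin{proof}
For a finite morphism $i \colon Y_0 \to Y$, let $H^*(Y , Y_0)$ be the hypercohomology of the complex $\mu_2 \to i_*\mu_2$ placed in degrees $0$ and $1$. There is a functorial exact sequence
$$
H^1(Y) \to H^1(Y_0) \stackrel{\partial}{\to} H^2(Y , Y_0) \to H^2(Y) \to H^2(Y_0).
$$
All these groups are vector spaces over $\Z/2\Z$. By (a), we can choose, linearly in $\beta \in \cH$, a lift $\hat{\beta} \in H^2(\cC , B)$ and a class $h(\beta) \in H^1(B')$ such that $\partial h(\beta)$ is the pullback of $\hat{\beta}$ to $H^2(\cC' , B')$. Let $\mathcal{J} \subset H^1(B')$ be the sum of the images of $H^1(B)$ and $H^1(\cC')$. Define
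$$
\Theta \colon H^1(B') = H^1(B_0') \oplus H^1(B_1') \to H^1(B_1'), \qquad (h_0 , h_1) \mapsto h_1 - (e^*h_0)|_{B_1'}.
$$

\noindent {\bf Claim.} {\it If $\Theta(h(\beta)) \in \Theta(\mathcal{J})$, then $\beta = 0$.}

\smallskip

Indeed, by changing the choices made for this $\beta$, we can alter $h(\beta) = (h_0 , h_1)$ by any element of $\mathcal{J}$. So we may assume that $\Theta(h(\beta)) = 0$. Then $h_1$ comes from $H^1(\cO')$, and therefore from $H^1(\cC')$. Hence the image of $\hat{\beta}$ in $H^2(\cC , B_1)$ pulls back to $\partial h_1 = 0$ in $H^2(\cC' , B_1')$. By (c), we have $H^i(\cC' , B_1') = 0$ for $i \leqslant 1$. The Hochschild--Serre spectral sequence then shows that $H^2(\cC , B_1) \to H^2(\cC' , B_1')$ is injective. Thus $\hat{\beta}$ vanishes in $H^2(\cC , B_1)$, and $\beta = 0$.

\smallskip

Let $\alpha \in \cH \setminus \cH_1$. By the claim, there is a linear form $\omega_\alpha$ on $H^1(B_1')$ that vanishes on $\Theta(\mathcal{J})$ and on $\Theta(h(\cH_1))$, but not on $\Theta(h(\alpha))$. The group $H^1(B_1')$ is finite, and its dual is the Galois group of the maximal abelian \'etale cover of $B_1'$ of exponent two. By Chebotarev's Density Theorem, there are infinitely many closed points $\mathfrak{P} \in B_1'$ of degree one over $\cO$ for which $\omega_\alpha$ is the restriction map to $H^1(\mathfrak{P}) = \Z/2\Z$. Choose one for each $\alpha$, so that the primes $\fq = \fq_\alpha$ of $\cO$ below them are distinct. Let $\mathfrak{Q}$ be the prime of $\cO'$ below $\mathfrak{P}$. Let $x_{1,\fq} \in B_1$ be the image of $\mathfrak{P}$, and let $x_{0,\fq} \in B_0$ be the image of $e(\mathfrak{Q})$. These data define a linked curve $W$.

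Since $W \setminus B = V \setminus Z$, we have $H^2(W , B) = H^2(V , Z)$. The points $\mathfrak{Q}$, $\mathfrak{P}$ and $e(\mathfrak{Q})$ define a lift of the map of pairs $(V , Z) \to (\cC , B)$ to $(\cC' , B')$. So $\hat{\beta}$ pulls back to $\partial(h(\beta)|_Z)$ in $H^2(V , Z)$. The exact sequences of the pairs $(W , B)$ and $(V , Z)$ now show that
\begin{equation}\label{E:MV}
\beta|_W = 0 \ \ \Longleftrightarrow \ \ h(\beta)|_Z \in H^1(B)|_Z + H^1(V)|_Z.
\end{equation}

Let $\epsilon_\alpha$ be the linear form on $H^1(Z)$ given by the difference of the coordinates at $x_{1,\fq_\alpha}$ and $x_{0,\fq_\alpha}$. By construction, $\epsilon_\alpha(h|_Z) = \omega_\alpha(\Theta(h))$ for all $h \in H^1(B')$. If $\beta \in \cH_1$, then all $\epsilon_\alpha$ vanish on $h(\beta)|_Z$. So $h(\beta)|_Z$ comes from constant classes on the fibers $\cC_\fq$, and $\beta|_W = 0$.

On the other hand, $\epsilon_\alpha$ vanishes on the images of $H^1(B)$ and $H^1(\cC')$, and on constant classes. By (d), the last two generate $H^1(\cC_{\fq_\alpha})$. So $\epsilon_\alpha$ vanishes on the sum in (\ref{E:MV}). It does not vanish on $h(\alpha)|_Z$, and therefore $\alpha|_W \neq 0$.
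\end{proof}

\section{Proof of Theorem 1}\label{S:Proof1}

A quadratic extension splits only classes killed by $2$, so we may assume that $\Sigma$ consists of such classes. Let $\cH$ be the finite group generated by $\Sigma$ and $[D]$. Choose a model $R$ such that $\cH \subset H^2(X)$, where $X = \Spec R$. Write $\trdeg_\Q K = m + 1$, so that $m \geqslant 1$ and $\dim X = m + 2$.

\smallskip

\noindent {\bf Step 1. A curve on which one trace is constant.} Let $a_1$ and $t_1 = \tr a_1$ be as in Proposition \ref{P:Prim}. By the theorem of Matsusaka and Zariski \cite[\S 10.5]{FJ}, a finitely generated regular extension of transcendence degree at least two of an infinite field remains regular over a suitable simple transcendental subextension. Applying this repeatedly, we find $t_2, \ldots , t_m$ such that $K$ is regular of transcendence degree one over $Q = k(t_1, \ldots , t_m)$. By Lemma \ref{L:Pair}, there are $a, b \in \Gamma$ such that $\tr a$ and $\rho(a , b)$ are transcendental over $Q$. After localizing, we may assume that all $t_j$ lie in $R$, and that
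\begin{equation}\label{E:units}
t_1^2 - 4, \ \ (\tr a)^2 - 4, \ \ \tr(aba^{-1}b^{-1}) - 2 \ \in R^\times.
\end{equation}
Apply Proposition \ref{P:Hilb} to $(t_1, \ldots , t_m) \colon X_k \to \A^m_k$. We obtain $c \in k^m$ such that
$$
C = \{t_1 = c_1, \ldots , t_m = c_m\} \subset X_k
$$
is a smooth geometrically connected curve, $\tr a$ and $\rho(a , b)$ are nonconstant on $C$, and $\cH \to H^2(C)$ is injective. Choose $n$ as in Proposition \ref{P:Tors}, and set $a_2 = ba^n$ and $\tau = \tr a_2$. The element $a_2$ can become scalar only where $a$ and $b$ commute. So by (\ref{E:units}), both $a_1$ and $a_2$ are nowhere scalar.

\smallskip

\noindent {\bf Step 2. Two points at which $a_2$ has finite order.} By Proposition \ref{P:Tors}, there is an odd prime $p_0$ such that $g_0 = \Psi_{p_0}(\tau)$ defines a reduced closed point $P_0$ of $C$. Let $F_0$ be a finite extension of $k(P_0)$ that kills the image of $\cH$ in $H^2(P_0)$. The affine curve $C \times_k \Qb$ has trivial $H^2$ and finite $H^1$. So there is a finite Galois extension $k'/k$ containing $F_0$ such that $\cH$ vanishes on $C' = C \times_k k'$, and $H^1(C')$ surjects onto $H^1(C \times_k \Qb)$.

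Apply Proposition \ref{P:Tors} again, this time to $k'$. We obtain an odd prime $p_1 \neq p_0$ such that $g_1 = \Psi_{p_1}(\tau)$ defines a reduced closed point $P_1$ of $C$, the ring $L = k(P_1) \otimes_k k'$ is a field, and $H^1(C') \to H^1(L)$ is injective.

Consider the finitely many places of $k(P_1)$ at which some element of $\cH$ has a nonzero local invariant. By Hilbert's theorem and Krasner's lemma, there is a quartic extension $F_1/k(P_1)$ such that all its local degrees at these places are even, and $F_1 \otimes_k k'$ is a quartic field extension of $L$ whose Galois closure has group $S_4$. Then $\cH$ vanishes over $F_1$. Since $F_1 \otimes_k k'$ has no quadratic subextension over $L$, the map $H^1(C') \to H^1(F_1 \otimes_k k')$ is injective.

\smallskip

\noindent {\bf Step 3. The linked curve.} We invert a sufficiently divisible integer, both in $R$ and in the ring of integers of $k$, and call the resulting subring of $k$ by the name $\cO$. Let $\cO'$ be the integral closure of $\cO$ in $k'$, and let $B_i$ be the spectrum of its integral closure in $F_i$. We can arrange the following:

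\smallskip

(i) $c \in \cO^m$, and $\cC = \{t_1 = c_1, \ldots , t_m = c_m\} \subset X$ is smooth over $\cO$ with geometrically connected fibers;

(ii) the subschemes $\cP_i = \{g_i = 0\} \subset \cC$ are disjoint, and they are connected and finite \'etale over $\cO$, as are $B_0$, $B_1$ and $\Spec \cO'$;

(iii) the coordinate ring of $B = B_0 \sqcup B_1$ is generated by one element $\theta$ over that of $\cP = \cP_0 \sqcup \cP_1$, and every residue field of $\cO$ has more than $\max_i\, [F_i : k(P_i)]$ elements;

(iv) conditions (a)--(d) of Proposition \ref{P:Cheb} hold.

\smallskip

\noindent For (iv), we use the corresponding statements over $k$ obtained in Step 2. Condition (a) follows from them by a limit argument, (b) and (c) by normality, and (d) by generic base change. The group $\cH$ injects into $H^2(\cC)$. Proposition \ref{P:Cheb} now gives a linked curve $W = B \cup V$, with $B \cap V = Z$, such that
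\begin{equation}\label{E:kernel}
\ker\left(\cH \to H^2(W)\right) = \{0 , [D]\}.
\end{equation}

\smallskip

\noindent {\bf Step 4. Embedding the linked curve.} Set $g = g_0g_1$. The regular one-dimensional subscheme $\cP \subset X$ is defined by the $m + 1$ functions $g, t_1 - c_1, \ldots , t_m - c_m$. They therefore form part of a regular system of parameters at each of its points. Consider the affine chart $Y = \Spec S$ of the blow-up of $X$ along $\cP$ given by
$$
S = R[T_1, \ldots , T_m]/(gT_1 - t_1 + c_1, \ldots , gT_m - t_m + c_m).
$$
It is regular and integral, and $S[1/g] = R[1/g]$. The divisor $\{g = 0\}$ is the union of the two principal prime divisors $\{g_i = 0\} = \cP_i \times \A^m$. Hence $\Pic S = 0$.

The equations $T_1 = \cdots = T_m = 0$ define a copy of $\cC$ in $Y$, and this embeds $V$ in $Y$. We embed $B$ in $\cP \times \A^m \subset Y$ by $T_1 = \theta$ and $T_j = 0$ for $j > 1$. Before doing so, we add to $\theta$ a function on $\cP$ so that, among the points of $B$ over the primes $\fq$ occurring in $V$, it vanishes exactly on $Z$. To see that this is possible, consider the finitely many points of $\cP$ over these primes. If such a point lies below some $x \in Z$, then $x$ is unique and has the same residue field, so we can make $\theta(x) = 0$. Being a generator, $\theta$ then vanishes nowhere else in that fiber. At each of the remaining points we must avoid at most $[F_i : k(P_i)]$ values, which is possible by (iii).

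With this choice, the scheme-theoretic intersection of $B$ and $V$ in $Y$ is $Z$; it is reduced because $B$ is \'etale over $\cO$. Thus $W$ is a closed subscheme of $Y$, compatibly with its morphism to $X$. Its tangent spaces have dimension at most two. Let $I \subset S$ be its ideal. By (\ref{E:kernel}) and Proposition \ref{P:Crit}, there is $\xi \in \fg_S = \fg \otimes_R S$ such that
\begin{equation}\label{E:good}
K[\xi'] \text{ is a quadratic field splitting no element of } \Sigma, \text{ for all } \xi' \in \xi + I^2\fg_S.
\end{equation}

\smallskip

\noindent {\bf Step 5. Construction of $\gamma$.} On each fiber $\cC_\fq$, the trace of $a_1$ is the constant $c_1$ modulo $\fq$. So the image of $a_1$ generates a finite ring there, and there is $N_1 \geqslant 1$ with $a_1^{N_1} = 1$ on $V$. Since $a_1$ is nowhere scalar, $U_{N_1}(\tr a_1)$ vanishes on $V$. For $N_2 = p_0p_1$, the element $U_{N_2}(\tr a_2)$ is divisible by $g$, so it vanishes on $B$. Thus $f = U_{N_1}(\tr a_1)U_{N_2}(\tr a_2)$ lies in $I$, and $S \subset R[1/f]$.

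Choose $e \geqslant 0$ with $f^e\xi \in \fg$, and set $j = e + 2$. By Proposition \ref{P:Appr}, there is $u \in R^\times$ for which the set
$$
\Delta = \{ \gamma \in \Gamma(f^j) \mid \ell_{f^j}(\gamma) = uf^e\xi \}
$$
is nonempty. For $\gamma \in \Delta$, the element $\xi' = u^{-1}f^{-e}s(\gamma)\gamma^\circ$ of $K[\gamma]$ lies in $\xi + f^2\fg \subset \xi + I^2\fg_S$. By (\ref{E:good}), $K[\gamma] = K[\xi']$ is a quadratic field that splits no element of $\Sigma$. The function $(\tr \gamma)^2 - 4$ is nonzero and vanishes at $P_0$. So $\tr \gamma$ is transcendental, and $\gamma$ has infinite order.

Finally, $\Delta$ is a union of cosets of the normal subgroup $\Gamma(f^{2j})$. This subgroup is noncentral by Proposition \ref{P:Appr}, and hence it is Zariski-dense. \hfill $\Box$

\section{Proof of Theorem 2}\label{S:Proof2}

Let $\Delta_i \subset \SL_1(D_i)$, for $i = 1, 2$, be finitely generated Zariski-dense subgroups with trace field $K$, where $D_1$ and $D_2$ are quaternion algebras over $K$. Suppose that they are weakly commensurable. If $\gamma_1 \in \Delta_1$ is semi-simple of infinite order, then $\tr \gamma_1^n = \tr \gamma_2$ for some $n \geqslant 1$ and $\gamma_2 \in \Delta_2$. Therefore
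\begin{equation}\label{E:emb}
K[\gamma_1] = K[\gamma_1^n] \simeq K[\gamma_2] \subset D_2.
\end{equation}
The number field case is the familiar local argument (cf.\,\cite{PR2}). We include it for completeness.

\begin{lemma}\label{L:NF}
If $K$ is a number field, then $D_1 \simeq D_2$.
\end{lemma}
\begin{proof}
Otherwise, after interchanging the indices if necessary, there is a place $v$ at which $D_1$ splits and $D_2$ does not. By (\ref{E:emb}), it is enough to find a semi-simple element of infinite order in $\Delta_1$ with eigenvalues in $K_v$. If the traces of $\Delta_1$ are unbounded at $v$, any element with large trace will do. If they are bounded, then the absolutely irreducible group $\Delta_1$ is bounded. Its closure in $\SL_2(K_v)$ is then an infinite compact Lie group over $\R$ or $\Q_p$. The Lie algebra of the closure is nonzero and stable under $\Q\Lambda$, which equals $\End_K(D_1^\circ)$ by Lemma \ref{L:Cap}. Hence the closure is open. Elements of finite order in $\Delta_1$ have only finitely many traces, and the elements with distinct eigenvalues in $K_v$ form an open set that meets every open subgroup. So the required element exists.
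\end{proof}

{\it Proof of Theorem 2.} Set $\Delta_i = \Gamma_i^{(2)}$ and $D_i = D_{\Gamma_i}$. The groups $\Delta_1$ and $\Delta_2$ are again weakly commensurable.

(1) In view of Lemma \ref{L:NF}, we may assume that $\trdeg_\Q K \geqslant 2$. Suppose that $D_1 \not\simeq D_2$. Then one of these algebras, say $D_2$, is not split. Theorem 1, applied to $\Delta_1$ and $\Sigma = \{[D_2]\}$, gives $\gamma_1 \in \Delta_1$ of infinite order such that the quadratic field $K[\gamma_1]$ does not split $D_2$. This contradicts (\ref{E:emb}).

(2) Choose models for $\Delta_1$ and $\Delta_2$. All but finitely many closed points $P$ of the curve lie on both of them. The specialized group $\Delta_i(P) \subset \SL_1(D_i(P))$ has trace field $k(P)$, by the choice of $R_0$ in Lemma \ref{L:Cap}. By (\ref{E:Lambda}), its adjoint action is absolutely irreducible. So either it is Zariski-dense, or its adjoint image is $A_4$, $S_4$ or $A_5$. The second possibility occurs for only finitely many $P$, because $\Delta_i$ contains an element with nonconstant trace. Equalities of traces persist under specialization, so $\Delta_1(P)$ and $\Delta_2(P)$ are weakly commensurable. By Lemma \ref{L:NF}, we have $D_1(P) \simeq D_2(P)$ for all but finitely many $P$.

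If $K = k(x)$, then any nonzero class in $\Br(K)$ has a nonzero value at infinitely many rational points. This is clear for constant classes, and follows for the others from Harari's theorem (\S\ref{S:Nodal}) and weak approximation. Hence $[D_1] - [D_2] = 0$. \hfill $\Box$

\smallskip

The Corollary follows at once. Indeed, a Fuchsian group of finite covolume is finitely generated and Zariski-dense, and its semi-simple elements of infinite order are hyperbolic. An element with eigenvalue $\lambda$, $|\lambda| > 1$, defines a closed geodesic of length $2\log|\lambda|$, and all closed geodesics arise in this way.

\smallskip

\noindent {\bf Remark 7.2.} The assumption $\trdeg_\Q K \geqslant 2$ plays two roles in the proof of Theorem 1. It provides the third dimension needed in Step 4. More importantly, it allows us to choose the curve $C$ inside a level set of a trace function, and this is what makes Proposition \ref{P:Appr} available along the fibers $\cC_\fq$. In transcendence degree one, $\Gamma$ need not contain a noncentral element with constant trace, and we do not know whether Theorem 1 remains valid.

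\end{document}
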